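\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title{The sharp bound for the index of Lagrangian surfaces with contracted base divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bastianelli, Pirola and Stoppino found non-fibred Lagrangian surfaces with topological index $\tau=-2$ and $\chi=25$, disproving the inequality $K^2\geq 8\chi$ conjectured by Barja, Naranjo and Pirola for generalized Lagrangian surfaces with contracted base divisor. We show that the optimal inequality for these surfaces is $K^2\geq\frac{23}{3}\chi$. Equality is attained by a non-fibred surface with $\tau=-2$ and $\chi=6$ which is Lagrangian in its Albanese variety. Moreover, the slopes $K^2/\chi$ that occur are exactly the rational numbers in $[\frac{23}{3},9]$.
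\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective surface and let
$$
\psi_2\colon \bigwedge^2H^0(X,\Omega^1_X)\longrightarrow H^0(X,\Omega^2_X)
$$
be the wedge product. By the Castelnuovo-de Franchis Theorem, elements of rank $2$ in $\ker\psi_2$ come from fibrations over curves of genus $\geq2$. The next case is a relation
\begin{equation}\label{relation}
\omega_1\wedge\omega_2+\omega_3\wedge\omega_4=0
\end{equation}
among four independent $1$-forms which generically generate $\Omega^1_X$. Barja, Naranjo and Pirola \cite{BNP} call such a surface \emph{generalized Lagrangian}. It is \emph{Lagrangian} if the relation is $f^*\sigma=0$, where $f\colon X\to A$ is a morphism to an abelian fourfold, of degree one onto its image, and $\sigma$ is a non-degenerate holomorphic $2$-form on $A$.

Write $V=\langle\omega_1,\dots,\omega_4\rangle$, and let $F_V$ be the fixed divisor of the linear system $\psi_2(\bigwedge^2V)$. As in \cite{BNP,BPS}, we say that $F_V$ is \emph{contracted by} $V$ if it is reduced and the forms in $V$ restrict to zero on its components.

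Conjecture 1 of \cite{BNP} asserts that a minimal generalized Lagrangian surface of general type with $F_V$ contracted by $V$ has non-negative topological index $\tau=K^2-8\chi$. It is proved there when $F_V$ is zero, or connected with normal crossings. The Lagrangian surfaces of Schoen \cite{Schoen} and of Grossi and Moretti \cite{GM} have $\tau=0$. Bastianelli, Pirola and Stoppino \cite{BPS} disproved the conjecture by taking Galois closures of triple coverings of a rational surface by $(1,2)$-polarized abelian surfaces. Their surfaces are Lagrangian in their Albanese variety, have no fibration over a curve of genus $\geq 2$, and satisfy
$$
K^2=198,\qquad c_2=102,\qquad \chi=25,\qquad q=4,\qquad \tau=-2 .
$$
Passing to \'etale covers multiplies both $\tau$ and $\chi$, so the failure of the conjecture is measured by the slope $K^2/\chi$. As far as we know, $198/25=7.92$ is the smallest slope of a minimal Lagrangian surface of general type in the literature.

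\medskip

In this paper we determine by how much the conjecture fails. The first result is the inequality that replaces it (Theorem \ref{strong} is slightly more general).

\begin{theorem}\label{A}
Let $X$ be a minimal generalized Lagrangian surface of general type with $F_V$ contracted by $V$. Then
$$
K_X^2\geq\frac{23}{3}\,\chi(\oo_X),\qquad\text{that is}\qquad \tau(X)\geq-\frac13\,\chi(\oo_X).
$$
If equality holds, then $X$ is the minimal resolution of a compact ball quotient with exactly $\chi(\oo_X)$ singular points, all of type $\frac13(1,1)$.
\end{theorem}

The second result shows that the bound is attained, by a surface with the same qualitative properties as those of \cite{BPS}.

\begin{theorem}\label{B}
There is a minimal surface of general type $X$ with
$$
K_X^2=46,\quad c_2(X)=26,\quad \chi(\oo_X)=6,\quad q=4,\quad p_g=9,\quad \tau(X)=-2,
$$
which is Lagrangian in its Albanese variety and admits no fibration over a curve of genus $\geq2$. Its divisor $F_V$ is the sum of six disjoint $(-3)$-curves.
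\end{theorem}

Finally, Theorem \ref{A} and the Bogomolov-Miyaoka-Yau inequality are the only restrictions on the slope.

\begin{theorem}\label{C}
For a rational number $s$ the following are equivalent:
\begin{itemize}
\item[(i)] $\frac{23}{3}\leq s\leq 9$;
\item[(ii)] $s$ is the slope of a minimal Lagrangian surface of general type with $F_V$ contracted by $V$;
\item[(iii)] $s$ is the slope of a minimal generalized Lagrangian surface of general type with $F_V$ contracted by $V$.
\end{itemize}
\end{theorem}

The hypotheses of Theorem \ref{A} are exactly those of \cite[Conjecture 1]{BNP}, and for generalized Lagrangian surfaces an assumption on $F_V$ is necessary. We do not prove the inequality for Lagrangian surfaces with arbitrary $F_V$; see Remark \ref{open}.

\medskip

The proof of Theorem \ref{A} refines the estimate $3\tau\geq 2K_X\cdot F_V+F_V^2$, which is obtained in \cite[Section 5]{BNP} for normal crossing divisors. We extend it to all reduced divisors, and we show that the negative terms it assigns to configurations of $(-2)$-curves can be discarded. Every remaining negative term produces a $(-3)$-curve, and Miyaoka's inequality \cite{Miyaoka} bounds the number of these.

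For Theorem \ref{B} we use an idea of Bogomolov and Tschinkel \cite{BT}: two abelian surfaces dominating the same K3 surface give a Lagrangian surface in their product. Roulleau and Sarti \cite{RS} applied it to bidouble covers of Kummer surfaces. We use instead two quotients of order three, on a K3 surface with $36$ rational curves arranged as the Sylvester graph. A K3 surface of degree $12$ with $36$ lines occurs in Degtyarev's computer-aided classification \cite[Table 1]{Degtyarev}, and we do not claim the K3 surface as new. We construct it by hand because we need its combinatorics explicitly. The slope $9$ is realized by a covering of the type studied in \cite{BHH}, branched along Hirzebruch's arrangement of elliptic curves \cite{Hirzebruch}. Lagrangian structures on another ball quotient are discussed in \cite{DR}.

\subsection*{Plan of the paper}
Section \ref{bound} contains the proof of Theorem \ref{A}. The K3 surface is constructed in Section \ref{K3}, and Theorem \ref{B} is proved in Section \ref{extremal}. In Section \ref{ball} we give a Lagrangian surface of slope $9$. In Section \ref{slopes} we fill in the intermediate slopes.

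\subsection*{Notation}
The base field is $\C$, local rings are analytic, and $\zeta=e^{2\pi i/3}$. A $(-n)$-curve is a smooth rational curve of self-intersection $-n$. The topological Euler number is denoted by $e$, and numerical equivalence by $\equiv$. A point of type $\frac13(1,1)$ is the quotient of $\C^2$ by multiplication by $\zeta$; it is resolved by one $(-3)$-curve.

For a Lagrangian surface of general type $f\colon X\to A$ we take $V=f^*H^0(A,\Omega_A^1)$. This space has dimension $4$, for otherwise $f(X)$ would be tangent to a non-zero constant vector field. The support of $F_V$ is then the union of the curves along which $f$ is not an immersion.

\section{A lower bound for the topological index}\label{bound}

Throughout this section $X$ is a minimal generalized Lagrangian surface of general type, and the forms in $V$ restrict to zero on every component of $F_V$. If a closed holomorphic $1$-form near $F_V$ restricts to zero on all components, its local primitives vanishing on the support of $F_V$ are unique, so they glue. In particular $\omega_i=df_i$ near $F_V$, where $f_i$ vanishes on the support of $F_V$.

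By \eqref{relation} we have a complex
\begin{equation}\label{complex}
0\longrightarrow T_X\stackrel{a}{\longrightarrow}\oo_X^{4}\stackrel{b}{\longrightarrow}\Omega^1_X\longrightarrow0,
\end{equation}
where $b(e_i)=\omega_i$ and
\begin{equation}\label{a}
a(\xi)=\xi(\omega_1)e_2-\xi(\omega_2)e_1+\xi(\omega_3)e_4-\xi(\omega_4)e_3 .
\end{equation}
Up to an automorphism of $\oo_X^4$, the map $a$ is the transpose of $b$. So the complex is exact wherever $b$ is surjective, that is, outside $F_V$ and a finite set.

Let $\mathcal E$ be the image of $b$. Formula \eqref{a} identifies $\mathcal E^*$ with $\ker b$, since these sheaves are reflexive and agree where $\mathcal E$ is locally free. The cohomology sheaves of \eqref{complex} are therefore
$$
\mathcal H=\mathcal E^*/T_X\qquad\text{and}\qquad\mathcal Q=\Omega^1_X/\mathcal E .
$$
By Riemann-Roch,
$$
3\tau(X)=K_X^2-2c_2(X)=\chi(T_X)-4\chi(\oo_X)+\chi(\Omega^1_X)=\chi(\mathcal Q)-\chi(\mathcal H).
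$$
For a connected component $F$ of $F_V$, let $\mathcal Q_F$ and $\mathcal H_F$ be the summands supported on $F$, and put $t(F)=\chi(\mathcal Q_F)-\chi(\mathcal H_F)$. Away from $F_V$ we have $\mathcal H=0$, and $\mathcal Q$ has finite length. Hence
\begin{equation}\label{sum}
3\tau(X)\geq\sum_F t(F).
\end{equation}
We estimate $t(F)$ by means of the following lemma.

\begin{lemma}\label{length}
Let $R$ be the local ring of a normal surface, and let $r\in R^3$ be a vector whose entries generate an ideal $J$ of finite colength. Let $v_1,\dots,v_4\in R^3$ be vectors whose classes generate a submodule $E$ of finite colength in $E'=R^3/Rr$. If
$$
v_1\wedge v_2+v_3\wedge v_4=r\wedge\phi
$$
for some $\phi\in R^3$, then $\len(E'/E)\geq\len(R/J)$.
\end{lemma}

\begin{proof}
It suffices to show that the annihilator of the class of $\phi$ in $E'/E$ lies in $J$. So assume $s\phi-\sum c_iv_i\in Rr$, with $s,c_i\in R$.

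Let $U$ be the punctured spectrum, and define $v\colon\oo_U^4\to\oo_U^3$ by $v(e_i)=v_i$. On $U$ the module $E'$ is locally free of rank $2$, and $\oo_U^4\to E'$ is onto. For a local linear form $\xi$ on $\oo_U^3$ with $\xi(r)=0$, define $a(\xi)$ by \eqref{a}, with $v_i$ in place of $\omega_i$. Contracting the hypothesis with $\xi$ gives $v(a(\xi))=-\xi(\phi)r$. As above, the vectors $a(\xi)$ fill the kernel of $\oo_U^4\to E'$. Hence the surjection
$$
\oo_U^4\oplus\oo_U\longrightarrow\oo_U^3,\qquad (z,z_0)\longmapsto v(z)+z_0r,
$$
has kernel $\{(a(\xi),\xi(\phi))\}$. On this kernel the linear form
$$
c_2z_1-c_1z_2+c_4z_3-c_3z_4+sz_0
$$
takes the value $\xi(s\phi-\sum c_iv_i)=0$. It therefore descends to a linear form on $\oo_U^3$ sending $r$ to $s$. By normality this form extends to $R^3$, so $s\in J$.
\end{proof}

\begin{proposition}\label{reduced}
If $F$ is reduced, then $t(F)\geq 2p_a(F)-2+K_X\cdot F$.
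\end{proposition}

\begin{proof}
We work near $F$. Let $g$ be a local equation of $F$, and let $\mathcal E'=\oo_X\,dg+g\,\Omega^1_X$ be the kernel of $\Omega^1_X\to\Omega^1_F$. Writing $f_i=gu_i$, we see that $\mathcal E\subset\mathcal E'$. Both sheaves have colength one in $\Omega_X^1$ at the generic points of $F$. So $\mathcal E'/\mathcal E$ has finite length, and
$$
\mathcal E^*=\mathcal E'^*=\{\xi\in T_X(F)\mid \xi(g)\in\oo_X\}.
$$
For a singular point $y$ of $F$, let $J_y\subset \oo_{X,y}$ be generated by $g$ and its partial derivatives. Put $\theta=\sum_y\len(\oo_{X,y}/J_y)$. The exact sequences
\begin{gather*}
0\to\oo_F(-F)\to\Omega^1_X|_F\to\Omega^1_F\to0,\\
0\to\mathcal H_F\to T_X(F)|_F\to\oo_F(2F)\to\textstyle\bigoplus_y\oo_{X,y}/J_y\to0
\end{gather*}
and adjunction give $\chi(\Omega^1_F)=p_a(F)-1$ and $\chi(\mathcal H_F)=1-p_a(F)-K_X\cdot F+\theta$. Thus
$$
t(F)=2p_a(F)-2+K_X\cdot F+\len(\mathcal E'/\mathcal E)-\theta .
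$$
It remains to check that Lemma \ref{length} applies, with $J=J_y$, at each singular point $y$.

Let $R=\oo_{X,y}$ and write $R^3=R\epsilon\oplus\Omega^1_R$. Map this module onto $\mathcal E'_y$ by $\epsilon\mapsto dg$ and $\eta\mapsto g\eta$. Since $g$ is reduced, the kernel is generated by $r=g\epsilon-dg$. The form $\omega_i$ lifts to $v_i=u_i\epsilon+du_i$, and
$$
v_1\wedge v_2+v_3\wedge v_4=\epsilon\wedge\beta+\tfrac12d\beta,\qquad
\beta=u_1du_2-u_2du_1+u_3du_4-u_4du_3 .
$$
The form $g^2\beta=f_1df_2-f_2df_1+f_3df_4-f_4df_3$ is closed by \eqref{relation}. Its primitive vanishing on $F$ has order at least $3$ along each branch of $F$, so it equals $g^3w$ with $w\in R$. Hence $\beta=3w\,dg+g\,dw$ and $\frac12d\beta=dw\wedge dg$. It follows that
$$
v_1\wedge v_2+v_3\wedge v_4=r\wedge(3w\epsilon+dw),
$$
as required.
\end{proof}

\begin{proposition}\label{ADE}
If $F$ is supported on $(-2)$-curves, then $t(F)\geq0$, whether or not $F$ is reduced.
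\end{proposition}

\begin{proof}
Let $\mu$ be the number of components of $F$. By the Hodge Index Theorem there is a contraction $\nu$ of $F$ to a rational double point, with local ring $R=\C\{x,y,z\}/(G)$. The ideal $J\subset R$ generated by the partial derivatives of $G$ has colength $\mu$.

Near $F$ we have $T_X\cong\Omega^1_X$ and $R^1\nu_*\oo_X=0$. By \cite[Section 1]{BW}, the sheaf $\nu_*T_X$ is reflexive and $R^1\nu_*T_X$ has length $\mu$. By reflexivity, the direct image of \eqref{complex} is exact at the singular point except on the right. There its cokernel is $(\Omega_R^1)^{**}/E$, where $E=\sum R\,df_i$. The hypercohomology spectral sequences of \eqref{complex} now give
\begin{equation}\label{tADE}
t(F)=\len\big((\Omega_R^1)^{**}/E\big)-2\mu .
\end{equation}

The module $\Omega^1_R=R^3/R\,dG$ has depth one and is locally free on the punctured spectrum, so it is torsion-free. Local duality gives
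$$
\len\big((\Omega^1_R)^{**}/\Omega^1_R\big)=\len H^1_{\mathfrak m}(\Omega^1_R)=\len\operatorname{Ext}^1_R(\Omega^1_R,R)=\len(R/J)=\mu .
$$

The form $\lambda=f_1df_2+f_3df_4$ is closed near $F$ and restricts to zero on its components, so $\lambda=dW$ with $W\in R$. Extend $W$ and the $f_i$ to germs on $\C^3$. As $\Omega^1_R$ is torsion-free, on $\C^3$ we have $\lambda-dW=h\,dG+G\eta$ for a function $h$ and a $1$-form $\eta$. Differentiating,
$$
df_1\wedge df_2+df_3\wedge df_4= dG\wedge(\eta-dh)\qquad\text{in }\textstyle\bigwedge^2R^3 .
$$
Lemma \ref{length} yields $\len(\Omega^1_R/E)\geq\mu$, and we conclude by \eqref{tADE}.
\end{proof}

We use the orbifold Miyaoka-Yau inequality in the following form \cite{Miyaoka,KNS}. Let $\overline X$ be a projective surface with quotient singularities, with local fundamental groups $G_p$, and with $K_{\overline X}$ nef and big. Then
\begin{equation}\label{MY}
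K_{\overline X}^2\leq 3\Big(e(\overline X)-\sum_p\big(1-|G_p|^{-1}\big)\Big).
\end{equation}
If $K_{\overline X}$ is ample and equality holds, then $\overline X$ is the quotient of the ball by a discrete group acting freely in codimension one.

\begin{theorem}\label{strong}
Let $X$ be a minimal generalized Lagrangian surface of general type such that the forms in $V$ restrict to zero on the components of $F_V$. Suppose that each connected component of $F_V$ is reduced or is supported on $(-2)$-curves. Then the conclusions of Theorem \ref{A} hold.
\end{theorem}

\begin{proof}
Let $F$ be a connected component with $t(F)<0$. By Proposition \ref{ADE}, it is reduced and $K_X\cdot F\geq1$. Proposition \ref{reduced} then gives $p_a(F)=0$, $K_X\cdot F=1$ and $t(F)=-1$. In particular the components of $F$ are smooth and rational, and one of them is a $(-3)$-curve.

Let $n$ be the number of such $F$. We have found disjoint $(-3)$-curves $C_1,\dots,C_n$, and $3\tau(X)\geq-n$ by \eqref{sum}. Let $\overline X$ be obtained by contracting these curves. The pullback of $K_{\overline X}$ is $K_X+\frac13\sum C_j$, which is nef and big. So \eqref{MY} reads $K_X^2+\frac n3\leq3(c_2(X)-\frac53n)$. Together with Noether's formula this gives
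$$
-16\,\tau(X)\leq\frac{16}{3}\,n\leq3c_2(X)-K_X^2=4\chi(\oo_X)-4\tau(X),
$$
that is, $\tau(X)\geq-\frac13\chi(\oo_X)$.

If equality holds, then $n=\chi(\oo_X)$ and \eqref{MY} is an equality. A curve of $\overline X$ with canonical degree zero would be a $(-2)$-curve in the smooth locus, and contracting it would violate \eqref{MY}. Hence $K_{\overline X}$ is ample and $\overline X$ is a ball quotient.
\end{proof}

\section{A K3 surface with $36$ rational curves}\label{K3}

Let $I$ be the standard $S_6$-set with six elements, and let $I'$ be its twist by an outer automorphism. Transpositions and $3$-cycles have no fixed points on $I'$. The \emph{Sylvester graph} \cite[Section 13.1]{BCN} has vertex set $I\times I'$, and the five neighbours of $(a,T)$ are the vertices $(b,(a\,b)T)$ with $b\neq a$. The group $S_6$ acts on it. We call the sets $\{a\}\times I'$ \emph{rows} and the sets $I\times\{T\}$ \emph{columns}. Let $M$ be the adjacency matrix, and let $P\cong(\Z/3)^2$ be a Sylow $3$-subgroup of $S_6$.

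\begin{lemma}\label{graph}
\begin{itemize}
\item[(i)] A vertex has exactly one neighbour in each row and in each column other than its own. There are no triangles or quadrangles.
\item[(ii)] The eigenvalues of $M$ are $5,2,-1,-3$, with multiplicities $1,16,10,9$.
\item[(iii)] The vertices split into two sets $\mathcal V_+,\mathcal V_-$ of $18$ elements, each inducing a subgraph made of nine disjoint edges. The group $P$ permutes the nine edges of each set simply transitively.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The claim on rows is clear. For distinct $a,b,c,d\in I$, each of the products
$$
(a\,c)(a\,b),\qquad (c\,a)(b\,c)(a\,b),\qquad (d\,a)(c\,d)(b\,c)(a\,b)
$$
is a transposition or a $3$-cycle, so it has no fixed point on $I'$. This gives the other claims.

(ii) By (i), the $5$ neighbours of a vertex and the $20$ vertices at distance two from it are exactly the $25$ vertices outside its row and column. In matrix form,
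\begin{equation}\label{matrix}
(M-2)(M+3)=\mathbf J-\mathbf R-\mathbf C,
\end{equation}
where $\mathbf J$ is the all-ones matrix, and $\mathbf R,\mathbf C$ are the matrices of the relations ``same row'' and ``same column''. The matrix $M$ acts by $5$ on constant vectors. By (i) it acts by $-1$ on the ten-dimensional space of vectors $(u_a+u'_T)$ with $\sum u_a=\sum u'_T=0$. On the space of vectors with zero row and column sums, its eigenvalues lie in $\{2,-3\}$ by \eqref{matrix}. Their multiplicities follow from $\operatorname{tr}M=0$.

(iii) The group $P$ has two orbits of length three on $I$, and two on $I'$. In each set label the orbits by the signs $\pm$, and give $(a,T)$ the product of the signs of $a$ and $T$. If $b\neq a$ has the sign of $a$, then $(a\,b)$ normalizes $P$. Having no fixed point on $I'$, it exchanges the two orbits in $I'$. This accounts for two neighbours of $(a,T)$, which lie in two of the three columns of sign opposite to $T$. The other three neighbours lie in the rows of sign opposite to $a$, and by (i) exactly one of them lies in a column of sign opposite to $T$. This is the only neighbour with the same sign as $(a,T)$.

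Finally, $P$ acts freely on the vertices, since its non-trivial elements with a fixed point on $I$ are $3$-cycles. So its orbits are the four $3\times3$ blocks determined by the signs. The edges inside $\mathcal V_\pm$ match one such block with another, whence the last claim.
\end{proof}

Give $\Z^{36}$ the even bilinear form with matrix $M-2$, and let $N$ be its quotient by the radical. By Lemma \ref{graph} the lattice $N$ has signature $(1,19)$. Let $C_w\in N$ be the class of the vertex $w$, and put $D=\sum_w C_w$. Then $D\cdot C_w=3$ for all $w$, and $D^2=108$.

\begin{lemma}\label{cyclic}
The discriminant group $N^*/N$ is cyclic.
\end{lemma}

\begin{proof}
We must show that $M-2$ has rank at least $19$ modulo every prime $p$. Its non-zero eigenvalues are $3,-3,-5$, so only $p=3$ and $p=5$ need an argument.

A vertex of $\mathcal V_-$ has four neighbours in $\mathcal V_+$, which lie on four different edges of $\mathcal V_+$. The Gram matrix of $\mathcal V_+$ together with this vertex therefore has determinant $3^9(-2+4\cdot\frac23)=2\cdot3^8$. This settles $p=5$.

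For $p=3$, take a $5$-cycle $\gamma\in S_6$ and its unique fixed vertex $w_0$. A vertex at distance two from $w_0$ has one neighbour in the row of $w_0$, one in its column, and one adjacent to $w_0$. So the $20$ vertices at distance two induce a disjoint union of $k$ cycles. Each has length at least $5$, so $k\leq4$. Thus $\gamma$ preserves each cycle, and the lengths are multiples of $5$.

Remove one vertex from each cycle and add $w_0$. The resulting $21-k$ classes span a negative definite lattice $N_0$, whose determinant is, up to sign, twice the product of the lengths. The sum $\Pi$ of the classes of any one cycle is a non-zero isotropic vector orthogonal to $N_0$. Hence $21-k\leq18$, and the lengths are $(5,5,5,5)$ or $(5,5,10)$. Choose $\Pi$ from a cycle of length $5$. By $\gamma$-invariance, $\Pi\cdot C_w=1$ for each neighbour $w$ of $w_0$. Then $N_0$, $\Pi$ and one such $C_w$ span a lattice of rank at least $19$ and determinant $\pm\det N_0$, which is prime to $3$.
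\end{proof}

\begin{lemma}\label{roots}
There is no $r\in N$ with $r^2=-2$ and $r\cdot D=0$.
\end{lemma}

\begin{proof}
Suppose that $r=\sum n_wC_w$ is such a class, so that $\sum n_w=0$. Write the integer vector $x=(M-2)n$ as $x'+x''$, with $Mx'=-x'$ and $Mx''=-3x''$. In terms of the Euclidean norm, $r^2=-2$ means $\frac13|x'|^2+\frac15|x''|^2=2$. By \eqref{matrix},
$$
2x'=(M+3)x=(u_a+u'_T)_{(a,T)},
$$
where the integers $-u_a$ and $-u'_T$ are the row and column sums of $n$. Since $\sum u_a=\sum u'_T=0$, the integer $k=|u|^2+|u'|^2$ is even. We get
$$
|x'|^2=\tfrac32k,\qquad |x''|^2=10-\tfrac52k,\qquad |x|^2=10-k,
$$
so $k\in\{0,2,4\}$.

Let $k=4$. Then $x=x'$, so the twelve numbers $u_a,u'_T$ have the same parity. Some of them vanish, so all are even. But a non-zero even vector with sum zero has squared norm at least $8$.

Let $k=2$. We may assume $u=(1,-1,0,0,0,0)$ and $u'=0$, the argument for columns being the same. The row sums of $x$ are $3,-3,0,0,0,0$, so the first two rows contribute at least $6$ to $|x|^2=8$. Suppose $x_w\neq0$ for some $w$ in a third row. Then all entries of $x$ are $0$ or $\pm1$, and the remaining three rows vanish. This gives $|(Mx)_w|\leq2$, whereas $(Mx)_w=-3x_w$. Hence $x$ is supported on the first two rows. For adjacent vertices $w,w'$ in the first and second row we obtain $3x_w+x_{w'}=1$ and $x_w+3x_{w'}=-1$. So $x_w=\frac12$, which is absurd.

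Let $k=0$, so that $Mx=-3x$. The sum of $x$ over the neighbours of $w$ is $-3x_w$, and its sum over the vertices at distance two is $((M^2-5)x)_w=4x_w$. Hence $8|x_w|\leq|x|^2=10$, and all entries are $0$ or $\pm1$. Every non-zero entry therefore has at least three neighbours with the opposite entry. As there are no quadrangles, each of $1$ and $-1$ occurs at least $1+3\cdot2=7$ times. This contradicts $|x|^2=10$.
\end{proof}

\begin{proposition}\label{S}
There is a projective K3 surface $S$ of Picard number $20$ containing $36$ smooth rational curves $C_w$ whose dual graph is the Sylvester graph. Their sum $D$ is an ample simple normal crossing divisor. The action of $P$ on the graph is induced by a symplectic action on $S$.
\end{proposition}

\begin{proof}
An even lattice of signature $(1,19)$ with cyclic discriminant group embeds primitively in the K3 lattice \cite[Corollary 1.12.3]{Nikulin}. By the surjectivity of the period map \cite[Chapter VIII]{BHPV}, there is a K3 surface $S$ with $\operatorname{Pic}(S)\cong N$. By Lemma \ref{roots} we can change this isomorphism by reflections and a sign so that $D$ is ample.

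Each class $C_w$ is effective by Riemann-Roch. It has $D$-degree $3$, and all $D$-degrees are multiples of $3$, so it is the class of an integral curve, necessarily a $(-2)$-curve. These curves meet transversally, and no three of them share a point because the graph has no triangles.

The group $P$ lies in the commutator subgroup of $S_6$, so it acts trivially on the cyclic group $N^*/N$. Its action therefore extends to $H^2(S,\Z)$ by the identity on $N^\perp$. It fixes the ample class $D$, and the Torelli Theorem gives the last assertion.
\end{proof}

\section{The extremal surface and its invariants}\label{extremal}

Put $D_\pm=\sum_{w\in\mathcal V_\pm}C_w$. Each of these divisors consists of nine disjoint configurations of type $A_2$. Let $S\to\overline S_\pm$ be the contraction of $D_\pm$. By a theorem of Barth \cite{Barth}, a K3 surface with nine $A_2$ points has a cyclic triple cover, branched exactly at these points, which is a complex torus. We obtain abelian surfaces $A_\pm$ with $A_\pm/(\Z/3)=\overline S_\pm$.

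Let $\Gamma_\pm$ be the normalization of $S$ in the function field of $A_\pm$. It is a cyclic triple cover of $S$ branched along $D_\pm$. The birational morphism $\Gamma_\pm\to A_\pm$ contracts the preimage of $D_\pm$ and is an isomorphism elsewhere.

We need the local form of these maps. Near a fixed point choose coordinates $(s,t)$ on $A_\pm$ in which the group acts by $(\zeta s,\zeta^{-1}t)$. The resolution of the quotient has three charts, with coordinates
$$
(s^3,\,t/s^2),\qquad (s^2/t,\,t^2/s),\qquad (s/t^2,\,t^3).
$$
Over the first chart $\Gamma_\pm$ is smooth with coordinates $(\xi,\eta)$, and its maps to $A_\pm$ and to $S$ are
\begin{equation}\label{chart1}
(\xi,\ \xi^2\eta)\qquad\text{and}\qquad(\xi^3,\ \eta).
\end{equation}
The third chart is symmetric to the first. Over the second chart $\Gamma_\pm$ is the quotient of the $(\xi,\eta)$-plane by multiplication by $\zeta$, and the two maps are
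\begin{equation}\label{chart2}
(\xi^2\eta,\ \xi\eta^2)\qquad\text{and}\qquad(\xi^3,\ \eta^3).
\end{equation}

Let $\pi\colon\overline Z=\Gamma_+\times_S\Gamma_-\to S$. This is a $(\Z/3)^2$-cover. Above each of the $72$ points of $D_+\cap D_-$ it has a single point, which is smooth; in particular $\overline Z$ is connected. Its only singularities are $54$ points of type $\frac13(1,1)$, three above each of the $18$ nodes of $D_+$ and $D_-$. Let $Z$ be the minimal resolution, and let $f\colon Z\to A_+\times A_-$ be the natural morphism.

\begin{proposition}\label{invariants}
The surface $Z$ is minimal of general type, with $K_Z^2=414$, $c_2(Z)=234$, $\chi(\oo_Z)=54$ and $q(Z)=4$.
\end{proposition}

\begin{proof}
We have $K_{\overline Z}\equiv\pi^*(\frac23D)$, so $K_{\overline Z}^2=9\cdot\frac49\cdot108=432$ and $K_Z^2=432-\frac{54}3=414$. The divisor $D$ has $90$ nodes and its smooth locus has Euler number $36(2-5)=-108$. Thus $e(S\setminus D)=42$ and
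$$
e(\overline Z)=9\cdot42-3\cdot108+3\cdot18+72=180 .
$$
Hence $c_2(Z)=180+54=234$, and $\chi(\oo_Z)=54$ by Noether's formula.

The map $\overline Z\to A_+\times A_-$ is finite, because $D_+$ and $D_-$ have no common component. So the only rational curves on $Z$ are the $54$ exceptional $(-3)$-curves. As $K_Z^2>0$, the surface is minimal of general type.

All the singularities are rational, so $q(Z)=\sum_\chi h^1(S,L_\chi^{-1})$, where $\pi_*\oo_{\overline Z}=\bigoplus_\chi L_\chi^{-1}$ is the decomposition into characters. The characters which are trivial on one of the two factors contribute $q(\Gamma_+)+q(\Gamma_-)=4$. Any other character is non-trivial on the inertia group of every $C_w$. For such a character $3L_\chi\equiv\sum a_wC_w$ with all $a_w\in\{1,2\}$, and therefore
$$
L_\chi\equiv\tfrac16D+\sum_w\big(\tfrac{a_w}3-\tfrac16\big)C_w .
$$
This is the sum of an ample $\mathbb Q$-divisor and a normal crossing divisor with coefficients in $(0,1)$. By Kawamata-Viehweg vanishing, $h^1(S,L_\chi^{-1})=0$.
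\end{proof}

\begin{proposition}\label{lagrangian}
The map $f$ makes $Z$ a Lagrangian surface, and $F_V$ is the sum of the $54$ exceptional curves. Moreover, $Z$ has no fibration over a curve of genus $\geq2$.
\end{proposition}

\begin{proof}
The function field of $Z$ is generated by those of $A_+$ and $A_-$, so $f$ has degree one onto its image. A non-zero $2$-form on $S$ pulls back to non-zero $2$-forms $\sigma_\pm$ on $A_\pm$. Then $\sigma=\sigma_+-\sigma_-$ is non-degenerate on $A_+\times A_-$, and $f^*\sigma=0$.

Outside the preimage of $D$, the map $f$ is an immersion. Over a point of $D_+\setminus D_-$, the surface $\overline Z$ is locally isomorphic to $\Gamma_+$, and $A_-$ is locally isomorphic to $S$. So in suitable local coordinates $f$ is given by the four functions in \eqref{chart1} or in \eqref{chart2}. The same holds with the signs exchanged. In the first case $f$ is an immersion. In the second case, near a general point of the exceptional curve $\{z=0\}$, it reads
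$$
(z,w)\longmapsto(z,\ zw,\ zw^2,\ zw^3).
$$
The $2\times2$ minors of the Jacobian matrix generate the ideal $(z)$. Only finitely many points of $Z$ lie over $D_+\cap D_-$, so $F_V$ is as stated.

Linear coordinates on $A_+\times A_-$ agree to first order with linear combinations of the local coordinates just used. So the forms in $V=H^0(Z,\Omega^1_Z)$ can be written as $d(z\,p(w)+O(z^2))$, and this identifies $V$ with the space of polynomials $p$ of degree at most $3$. The wedge product of two such forms is
$$
\big(z\,(p_1p_2'-p_1'p_2)+O(z^2)\big)\,dz\wedge dw,
$$
which is non-zero when $p_1,p_2$ are independent. A fibration over a curve of genus $\geq2$ would give two independent forms with zero product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The group $P$ acts on $\overline S_\pm$. The fundamental group of the smooth locus of $\overline S_\pm$ is $\pi_1(A_\pm)\rtimes\Z/3$. In it, $\pi_1(A_\pm)$ consists of the identity and the elements of infinite order, so it is a characteristic subgroup. Hence every element of $P$ lifts to $A_\pm$, and the lifts form a group of order $27$ preserving $\sigma_\pm$.

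The linear parts of the lifts form a $3$-subgroup of $SL_2(\C)$, which is necessarily cyclic. It acts faithfully on a lattice of rank $4$, so it has order $3$, and it is generated by the linear part of a deck transformation. Thus each element of $P$ has exactly one lift which is a translation.

We obtain an action of $P$ on $Z$ for which $f$ is equivariant, where $P$ acts freely on $A_+\times A_-$ by translations. Put $X=Z/P$. The cover $Z\to X$ is \'etale of degree $9$, and all $1$-forms on $Z$ are invariant. By Proposition \ref{invariants}, the surface $X$ is minimal of general type with $K_X^2=46$, $c_2(X)=26$, $\chi(\oo_X)=6$ and $q=4$. Hence $p_g=9$ and $\tau(X)=-2$.

The induced map $X\to(A_+\times A_-)/P$ has degree one onto its image, and the pullback of $\sigma$ vanishes. This map is the Albanese map followed by an isogeny, so $X$ is Lagrangian in $\Alb(X)$. The remaining assertions follow from Proposition \ref{lagrangian}.
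\end{proof}

\section{A Lagrangian ball quotient}\label{ball}

Let $E=\C/\Z[\zeta]$, and let $\Lambda=\ker(1-\zeta)\subset E$, a group of order $3$.

\begin{lemma}\label{curve}
There is a smooth curve $C$ with two maps $\pi,\varphi\colon C\to E$ such that $\pi$ is a cyclic triple cover branched exactly over $\Lambda$, and $\varphi$ is \'etale at the ramification points of $\pi$.
\end{lemma}

\begin{proof}
Let $z\colon E\to\pr^1$ be the quotient by $\langle\zeta\rangle$, and choose $p\in E[3]\setminus\Lambda$. The orbit of $p$ is $p+\Lambda$. Let $z'$ be the composition of $z$ with the projectivity which fixes two of its branch points and sends the third to $z(p)$. Let $C$ be the normalized fibre product of $z$ and $z'$. The first projection is branched exactly over $p+\Lambda$, and the second is \'etale above $z(p)$. Take for $\varphi$ the second projection, and for $\pi$ the first one followed by translation by $-p$.
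\end{proof}

On $E^2$, with coordinates $q=(q_1,q_2)$, consider the homomorphisms to $E$
$$
\ell_1=q_1,\qquad\ell_2=q_2,\qquad\ell_3=q_1-q_2,\qquad\ell_4=q_1+\zeta q_2 .
$$
Any two of them define an automorphism of $E^2$. So $\Delta=\sum_i\ell_i^*\Lambda$ consists of $12$ elliptic curves which meet only at the nine points of $\Lambda^2$. Each of these points lies on four curves, each curve contains three points, and $\Delta^2=108$. Put
$$
\overline B=\{(q,c_1,\dots,c_4)\in E^2\times C^4\mid \ell_i(q)=\pi(c_i)\text{ for all }i\}.
$$
This is a $(\Z/3)^4$-cover of $E^2$, smooth away from the preimage of $\Lambda^2$. Above each point of $\Lambda^2$ it has a single point, so it is connected. Near such a point, in suitable local coordinates $u_i$ on the four copies of $C$, it is the cone over the curve
$$
\Sigma=\{u_3^3=u_1^3-u_2^3,\ \ u_4^3=u_1^3+\zeta u_2^3\}\subset\pr^3,
$$
which is smooth of degree $9$ and genus $10$. Let $B$ be the blow up of $\overline B$ at the nine vertices.

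\begin{proposition}\label{nine}
The surface $B$ is minimal of general type, with $K_B^2=3159$ and $\chi(\oo_B)=351$, so it has slope $9$. It is Lagrangian in $E^4$, with $F_V$ contracted by $V$.
\end{proposition}

\begin{proof}
The class $K_{\overline B}$ is the pullback of $\frac23\Delta$. Each exceptional curve has self-intersection $-9$ and discrepancy $-3$. Hence $K_B^2=81\cdot48-9\cdot81=3159$. Since $e(E^2\setminus\Delta)=27$ and $e(\Delta\setminus\Lambda^2)=-36$, we have
$$
c_2(B)=81\cdot27-27\cdot36-9\cdot18=1053,
$$
and so $\chi(\oo_B)=351$. There are no rational curves on $B$, so it is minimal of general type.

Let $\ell_i^t\colon E\to E^2$ be given by the transposed matrix of $\ell_i$. Define
$$
f\colon B\longrightarrow E^2\times E^2,\qquad f=(q,p),\qquad p=(p_1,p_2)=\sum_i\ell_i^t\varphi(c_i).
$$
For $\sigma=dq_1\wedge dp_1+dq_2\wedge dp_2$ we find $f^*\sigma=\sum_i d\pi(c_i)\wedge d\varphi(c_i)=0$.

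Near a vertex, $p$ is a constant plus $\sum_i\gamma_i\,\ell_i^tu_i$ plus terms of higher order, and $\gamma_i\neq0$ by Lemma \ref{curve}. The Galois group multiplies the $u_i$ by cube roots of unity. As $\Sigma$ lies in no plane, no non-trivial element preserves this linear term. So $p$ separates the points of a general fibre of $B\to E^2$, and $f$ has degree one onto its image.

Outside the preimage of $\Delta$, the map $q$ is \'etale. At a point above $\ell_i^*\Lambda\setminus\Lambda^2$, the kernel of $dq$ is the tangent direction of the $i$-th copy of $C$, on which $dp$ is non-zero. So $f$ is an immersion away from the exceptional curves.

Finally, the linear terms of $p_1$ and $p_2$ at a vertex are independent linear forms on $\pr^3$, so their ratio is not constant on $\Sigma$. It follows that $dp_1\wedge dp_2$ vanishes to order exactly one along the exceptional curve. Thus $F_V$ is the reduced sum of the nine exceptional curves, and $f$ contracts them.
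\end{proof}

\section{On the slopes of Lagrangian surfaces}\label{slopes}

The following construction moves the slope of a Lagrangian surface towards $8$ by any prescribed rational factor.

\begin{proposition}\label{shear}
Let $f\colon X\to (A,\sigma)$ be a minimal Lagrangian surface of general type with $F_V$ contracted by $V$. Suppose there are an elliptic subgroup $E'\subset A$ and a surjective homomorphism $\ell\colon A\to E$ to an elliptic curve such that $\ker d\ell$ is the $\sigma$-orthogonal of $T_0E'$. Then for every rational $\lambda\in(0,1)$ there is a minimal Lagrangian surface of general type $Y$, with $F_V$ contracted by $V$, such that
$$
\frac{\tau(Y)}{\chi(\oo_Y)}=\lambda\,\frac{\tau(X)}{\chi(\oo_X)} .
$$
\end{proposition}

\begin{proof}
Let $\Phi$ be a fibre of $\ell\circ f$, so that $K_X\cdot\Phi>0$. Fix integers $m\geq1$ and $k\geq2$. Let $X_m$ be a connected component of $\{(x,a)\in X\times A\mid f(x)=ma\}$, and let $\delta$ be the degree of the \'etale cover $X_m\to X$. The projection $f_m\colon X_m\to A$ satisfies the same hypotheses as $f$. If $\Phi_m$ is a fibre of $\ell\circ f_m$, the pullback of $\Phi$ is numerically $m^2\Phi_m$. Hence $K_{X_m}\cdot\Phi_m=\delta\,K_X\cdot\Phi/m^2$.

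Choose a smooth curve $C\subset E\times E'$ in the ample base point free system $|\oo_E(k\cdot0)\boxtimes\oo_{E'}(2\cdot0)|$, with projections $\pi\colon C\to E$ and $\varphi\colon C\to E'$. Then $\pi$ is a double cover with $4k$ branch points. After a general translation of $C$, each fibre of $\ell\circ f_m$ over a branch point is smooth, lies in the locus where $f_m$ is an immersion, and contains a point $x_0$ with $f_m^{-1}(f_m(x_0))=\{x_0\}$. Put
$$
Y=X_m\times_EC,\qquad g\colon Y\longrightarrow A,\qquad g(x,c)=f_m(x)+\varphi(c).
$$

The surface $Y$ is a smooth connected double cover of $X_m$, and $K_Y$ is numerically the pullback of the nef and big class $K_{X_m}+2k\Phi_m$. So $Y$ is minimal of general type, and
$$
K_Y^2=2K_{X_m}^2+8k\,K_{X_m}\cdot\Phi_m,\qquad\chi(\oo_Y)=2\chi(\oo_{X_m})+k\,K_{X_m}\cdot\Phi_m .
$$
It follows that
$$
\frac{\tau(Y)}{\chi(\oo_Y)}=\frac{\tau(X)}{\chi(\oo_X)+\frac{k}{2m^2}K_X\cdot\Phi}.
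$$
Every positive rational number has the form $k/(2m^2)$, so we can obtain any $\lambda$.

It remains to study $g$. Let $z$ be a linear coordinate on $E'$. Then
$$
g^*\sigma=f_m^*\sigma+\varphi^*dz\wedge f_m^*\big(\sigma(\partial_z,\cdot)\big).
$$
The form $\sigma(\partial_z,\cdot)$ is a multiple of $d\ell$, so both factors of the last term are pulled back from $C$. Hence $g^*\sigma=0$. Note also that $\ell(E')=0$, so $\ell(g(x,c))=\pi(c)$.

Away from the ramification curve of $Y\to X_m$, the map $g$ is locally $f_m$ followed by the local biholomorphism $a\mapsto a+\varphi(\pi^{-1}(\ell(a)))$ of $A$. At a point $(x,c)$ of the ramification curve, the tangent space of $Y$ is $T_x\Phi_m\oplus T_cC$, and $d\varphi\neq0$. If $dg$ were not injective there, the Lagrangian plane $df_m(T_xX_m)$ would contain $T_0E'$. It would then lie in $\ker d\ell$, contradicting the smoothness of the fibre. So $g$ is an immersion along the ramification curve. Consequently the divisor $F_V$ of $Y$ is the pullback of that of $X_m$, it is reduced, and $g$ contracts it.

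Finally, take a point $(x_0,c_0)$ of the ramification curve, with $x_0$ as above. If $g(x,c)=g(x_0,c_0)$, then applying $\ell$ gives $c=c_0$, and hence $x=x_0$. Since $g$ is proper and is an immersion at $(x_0,c_0)$, it has degree one onto its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (ii) implies (iii). By Theorem \ref{A} and the Bogomolov-Miyaoka-Yau inequality, (iii) implies (i). We prove that (i) implies (ii).

The surface $Z$ of Section \ref{extremal} has slope $\frac{23}3$. The rational transcendental Hodge structure of $A_+$ is that of $S$, so it has rank $2$. Hence $A_+$ has Picard number $4$ and is a product of elliptic curves \cite{SM}. Proposition \ref{shear} applies to $Z$, with $E'\subset A_+$ one of the factors and $\ell$ the projection $A_+\times A_-\to A_+/E'$. As the slope equals $8+\tau/\chi$, we obtain all rational slopes in $[\frac{23}3,8)$.

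Proposition \ref{shear} also applies to the surface $B$ of Section \ref{ball}, with $\ell=q_1$ and $E'$ the $p_1$-axis. This gives all rational slopes in $(8,9]$. The slope $8$ is attained by a product of two curves of genus $2$ in the product of their Jacobians, for which $F_V=0$.
\end{proof}

\begin{remark}\label{open}
For generalized Lagrangian surfaces the assumption on $F_V$ in Theorem \ref{A} cannot be dropped. Double covers of a product of curves of genus $\geq 2$ are generalized Lagrangian \cite[Example 6.1]{BNP}, and their slopes tend to $4$ when the branch curve is taken in large multiples of an ample class.

For Lagrangian surfaces we do not know whether $K^2\geq\frac{23}3\chi$ holds with no assumption on $F_V$. By Theorem \ref{strong}, in a counterexample $F_V$ would contain a curve not contracted by $f$, or a non-reduced connected component of positive canonical degree. We also note that the surfaces of Proposition \ref{shear} map onto curves of genus $\geq2$. Thus Theorem \ref{C} does not say which slopes above $\frac{23}3$ occur for non-fibred surfaces.
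\end{remark}

\end{document}
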